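\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{H^2(\D^2)}
\newcommand{\calM}{\mathcal M}
\newcommand{\calE}{\mathcal E}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Sr}{\mathcal S}
\newcommand{\dd}{\,\mathrm d}

\title[A short proof of the OPUC dictionary]
{A Short Proof of the OPUC Dictionary for Homogeneous Principal
Bidisc Submodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

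\begin{document}

\begin{abstract}
Let $p$ be a homogeneous polynomial in two variables.  Lu and Zu expressed
the spectral data of three operators on the submodule
$[p]\subset H^2(\mathbb D^2)$ through one sequence of Verblunsky
coefficients.  We prove their theorem using only the definition of these
coefficients, linear algebra and Bessel's inequality.  In each degree the
core operator exchanges the two wandering vectors, up to the constant term of
a monic orthogonal polynomial, and this relation gives all three lists of
spectral data.  The proof needs neither the Szeg\H{o} recursions nor
Szeg\H{o}'s theorem.
\end{abstract}

\maketitle

\section{Introduction}

A submodule of the Hardy space $\HH$ is a closed subspace $\calM$ which is
invariant under multiplication by $z$ and by $w$.  These multiplications
restrict to commuting isometries $R_z,R_w$ on $\calM$, and much of what is
known about submodules comes from operators built out of this pair; see
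\cite{GuoYang,Yang1999,Yang2005,YangSurvey}.  We consider the wandering
projections, the cross-commutator and the core operator,
\begin{gather*}
 P_z=I-R_zR_z^*,\qquad P_w=I-R_wR_w^*,\qquad X=R_z^*R_w-R_wR_z^*,\\
 C=I-R_zR_z^*-R_wR_w^*+R_zR_wR_z^*R_w^*,
\end{gather*}
together with Yang's invariants $\Sigma_0(\calM)=\|P_zP_w\|_{\HS}^2$ and
$\Sigma_1(\calM)=\|X\|_{\HS}^2$.  One says that $\calM$ is Hilbert--Schmidt
if $C$ is.

Let $[p]$ be the submodule generated by a homogeneous polynomial $p\neq0$.
Its core eigenvalues were first computed, in terms of Toeplitz determinants,
by Azari Key, Lu and Yang \cite{AzariKeyLuYang}.  Lu and Zu \cite{LuZu} then
connected $[p]$ with orthogonal polynomials on the unit circle (OPUC), through
the probability measure
\[
 \dd\mu=\frac{|q|^2}{\|q\|_2^2}\dd m,\qquad q(\zeta)=p(\zeta,1).
\]
Let $\Phi_n$ be the monic polynomial of degree $n$ which is orthogonal in
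$L^2(\mu)$ to all polynomials of lower degree.  The Verblunsky coefficients
of $\mu$ are
\begin{equation}\label{eq:alpha}
 \alpha_n=-\overline{\Phi_{n+1}(0)},\qquad n\geq0.
\end{equation}
This is the convention of \cite[Section~1.5]{Simon}, and setting $\zeta=0$ in
the recursion used in \cite{LuZu} gives the same numbers.  Our purpose is to
give a simpler proof of the following result, in which $\Sr_r$ denotes the
Schatten class.

\begin{theorem}[{OPUC dictionary, \cite[Theorem~1.1]{LuZu}}]\label{thm:main}
For $\calM=[p]$ the following statements hold, where each list is read with
multiplicity and with its zero entries deleted.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $P_zP_w$ has non-zero singular values $1,|\alpha_0|,|\alpha_1|,\ldots$.
\item $X$ has non-zero singular values $|\alpha_0|,|\alpha_1|,\ldots$.
\item $C$ has non-zero eigenvalues $1,\pm|\alpha_0|,\pm|\alpha_1|,\ldots$.
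\item If $r>0$, then $C\in\Sr_r$ exactly when $(\alpha_n)\in\ell^r$, and
\[
 \|C\|_{\Sr_r}^r=1+2\sum_{n\geq0}|\alpha_n|^r.
\]
\end{enumerate}
Moreover, $[p]$ is Hilbert--Schmidt, and
\[
 \Sigma_0([p])-1=\Sigma_1([p])=\sum_{n\geq0}|\alpha_n|^2<\infty.
\]
\end{theorem}

The proof in \cite{LuZu} treats the three operators separately.  For each of
them it extracts a different inner product from the Szeg\H{o} recursions, and
for $C$ it also computes the spectrum of a difference of rank-one
projections.  Its deepest ingredient is the Szeg\H{o}--Verblunsky product
theorem, from which it deduces $(\alpha_n)\in\ell^2$.  The Hilbert--Schmidt
assertion also follows from more general results: Yang's theorem for
polynomial generators \cite{Yang1999}, and the recent theorem of Luo, Yang and
Zu \cite{LuoYangZu} for all principal submodules, whose proof uses Gram
determinants and Helson--Lowdenslager prediction theory.

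We use none of these tools.  The main point is to apply $C$ to the two
wandering vectors $e_n,f_n$ of the same degree, although they need not be
orthogonal.  Reading off one coefficient of each gives
\begin{equation}\label{eq:intro-exchange}
 Cf_n=\Phi_n(0)\,e_n,\qquad Ce_n=\overline{\Phi_n(0)}\,f_n.
\end{equation}
This exhibits the eigenvalues of $C$.  It also shows that $C$ multiplies all
lengths in $\Span\{e_n,f_n\}$ by $|\Phi_n(0)|$, and (i) and (ii) are this fact
for two particular vectors.  Square summability is Bessel's inequality for a
single monomial.

Several ingredients are not new.  The vectors $e_n,f_n$ are those of
\cite{AzariKeyLuYang,LuZu}, without normalization.  That the Verblunsky
coefficients measure the correlation between forward and backward prediction
errors is classical, and our use of Bessel's inequality is a crude form of the
easy half of Szeg\H{o}'s extremal problem; see \cite{GrenanderSzego,Simon}.
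The identities in Lemma~\ref{lem:identities} are elementary consequences of
standard formulas for commuting isometries \cite[Section~2]{DSSS}.  General
relations among the spectra of $C$, $P_zP_w$ and $X$, and the symmetry of the
core spectrum, go back to \cite{Yang2005,HeQinYang}; we do not need to invoke
them.  What we contribute is the route through \eqref{eq:intro-exchange} and
the removal of Szeg\H{o}'s theorem from the argument.

Sections~\ref{sec:model}--\ref{sec:operators} contain the whole proof of
Theorem~\ref{thm:main}.  Section~\ref{sec:mahler} is a supplement, which shows
that the Fredholm determinant formula of \cite{LuZu} comes out of the same
argument when Bessel's inequality is replaced by Parseval's identity.

We write $m$ for the Haar probability measure on $\T$ or $\T^2$ and take inner
products to be conjugate-linear in the second variable.  Rescaling $p$ changes
neither $[p]$ nor $\mu$, so from now on $\calM=[p]$ and $\|p\|=\|q\|_2=1$.

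\section{Wandering vectors and constant terms}\label{sec:model}

Fix $n\geq0$.  The vectors $v_j=z^jw^{n-j}p$, $0\leq j\leq n$, are linearly
independent; denote their span by $\calM_n$, and put
$\calM_{-1}=\calM_{-2}=\{0\}$.  Homogeneous polynomials of different degrees
are orthogonal, so $\calM=\bigoplus_{n\geq0}\calM_n$.  The isometries
$R_z,R_w$ raise the index $n$ by one, and their adjoints lower it by one.
Hence $P_z$, $P_w$, $X$ and $C$ are block diagonal.  The parts of $z\calM$ and
$w\calM$ in $\calM_n$ are the hyperplanes
\begin{equation}\label{eq:hyperplanes}
 z\calM_{n-1}=\Span\{v_1,\ldots,v_n\},\qquad
 w\calM_{n-1}=\Span\{v_0,\ldots,v_{n-1}\}.
\end{equation}

Write $\Phi_n(\zeta)=\sum_{j=0}^nb_j\zeta^j$, where $b_n=1$, and define
\[
 f_n=\sum_{j=0}^nb_jv_j,\qquad
 e_n=\sum_{j=0}^n\overline{b_j}\,v_{n-j},\qquad
 a_n=b_0=\Phi_n(0).
\]
Thus $e_0=f_0=p$ and $a_0=1$, while $|a_{n+1}|=|\alpha_n|$ by
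\eqref{eq:alpha}.

\begin{lemma}[Wandering vectors]\label{lem:wandering}
For $n\geq0$ there are orthogonal decompositions
\begin{equation}\label{eq:lines}
 \calM_n=\C e_n\oplus z\calM_{n-1}=\C f_n\oplus w\calM_{n-1},
\end{equation}
and
\begin{equation}\label{eq:projections}
 P_zf_n=a_ne_n,\qquad P_we_n=\overline{a_n}f_n.
\end{equation}
\end{lemma}

\begin{proof}
On $\T^2$ we have $|p(z,w)|=|q(z\overline w)|$, and the map
$(z,w)\mapsto z\overline w$ carries Haar measure to Haar measure.  Therefore
$\langle v_j,v_k\rangle=\int\zeta^{j-k}\dd\mu$, and for $0\leq k<n$,
\[
 \langle f_n,v_k\rangle=\overline{\langle e_n,v_{n-k}\rangle}
 =\langle\Phi_n,\zeta^k\rangle_\mu=0.
\]
Since $e_n,f_n\neq0$, this and \eqref{eq:hyperplanes} give \eqref{eq:lines}.

The coefficient of $v_0$ is $a_n$ in $f_n$ and $1$ in $e_n$, so
$f_n-a_ne_n\in z\calM$.  The coefficient of $v_n$ is $\overline{a_n}$ in $e_n$
and $1$ in $f_n$, so $e_n-\overline{a_n}f_n\in w\calM$.  Applying $P_z$ and
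$P_w$, respectively, gives \eqref{eq:projections}.
\end{proof}

\begin{lemma}[Square summability]\label{lem:bessel}
If $c\zeta^s$ is the non-zero term of lowest degree in $q$, then
$\sum_{n\geq0}|a_n|^2\leq|c|^{-2}$.
\end{lemma}

\begin{proof}
The polynomials $q\Phi_n$ are mutually orthogonal in $L^2(\T,m)$, and the
coefficient of $\zeta^s$ in $q\Phi_n$ is $ca_n$.  Also
$\|q\Phi_n\|_2=\|\Phi_n\|_\mu\leq1$, because $\Phi_n$ is an orthogonal
projection of the unit vector $\zeta^n\in L^2(\mu)$.  By Bessel's inequality,
\[
 \sum_{n\geq0}|ca_n|^2
 \leq\sum_{n\geq0}\frac{|\langle\zeta^s,q\Phi_n\rangle|^2}{\|q\Phi_n\|_2^2}
 \leq\|\zeta^s\|_2^2=1.\qedhere
\]
\end{proof}

\section{The core, the projection product and the cross-commutator}
\label{sec:operators}

The next lemma reduces all three operators to $C$.  It holds for any pair of
commuting isometries.

\begin{lemma}[Reduction to the core]\label{lem:identities}
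One has
\[
 CP_w=P_zP_w,\qquad CP_z=P_wP_z,\qquad CR_w=-R_zX,\qquad XR_z=0.
\]
\end{lemma}

\begin{proof}
Grouping terms gives $C=P_z-R_wP_zR_w^*=P_w-R_zP_wR_z^*$.  The first two
identities follow, since $R_w^*P_w=R_z^*P_z=0$.  Directly from the
definitions,
\[
 CR_w=R_w-R_zR_z^*R_w-R_w+R_zR_wR_z^*=-R_zX
\]
and $XR_z=R_z^*R_zR_w-R_wR_z^*R_z=0$.
\end{proof}

Put $\calE_n=\calM_n\ominus zw\calM_{n-2}$.  The space
$zw\calM_{n-2}=\Span\{v_1,\ldots,v_{n-1}\}$ is the intersection of the
hyperplanes \eqref{eq:hyperplanes}, so $\calE_n=\Span\{e_n,f_n\}$ by
\eqref{eq:lines}.  For $n\geq1$ this intersection has codimension two, and
hence $(e_n,f_n)$ is a basis of $\calE_n$.

\begin{proposition}[Exchange relation]\label{prop:exchange}
For $n\geq0$, the operator $C$ vanishes on $\calM_n\ominus\calE_n$, and
\begin{equation}\label{eq:exchange}
 Cf_n=a_ne_n,\qquad Ce_n=\overline{a_n}f_n.
\end{equation}
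Consequently,
\begin{equation}\label{eq:lengths}
 \|Ch\|=|a_n|\,\|h\|\qquad(h\in\calE_n).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:identities}, $CR_wR_z=-R_zXR_z=0$, which is the first
assertion.  The same lemma gives $Cf_n=P_zf_n$ and $Ce_n=P_we_n$, so
\eqref{eq:exchange} is \eqref{eq:projections}.  Hence $C^2h=|a_n|^2h$ for
$h\in\calE_n$, and \eqref{eq:lengths} follows because $C$ is self-adjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We examine the block of each operator on $\calM_n$.

(i) The operator $P_zP_w$ vanishes on $\calM_n\ominus\C f_n=w\calM_{n-1}$, and
\[
 \|P_zP_wf_n\|=\|Cf_n\|=|a_n|\,\|f_n\|.
\]
Its block therefore has rank at most one and norm $|a_n|$.

(ii) The operator $X$ vanishes on $\calM_n\ominus\C e_n=z\calM_{n-1}$.  From
$e_n\perp z\calM_{n-1}$ we get $we_n\perp zw\calM_{n-1}$, that is,
$we_n\in\calE_{n+1}$.  Thus
\[
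 \|Xe_n\|=\|R_zXe_n\|=\|C(we_n)\|=|a_{n+1}|\,\|e_n\|,
\]
and the block of $X$ has rank at most one and norm $|a_{n+1}|$.

(iii) On $\calM_0=\C p$ the operator $C$ is the identity.  For $n\geq1$ it
vanishes on $\calM_n\ominus\calE_n$, and its matrix in the basis $(e_n,f_n)$
of $\calE_n$ is
\[
 \begin{pmatrix}0&a_n\\ \overline{a_n}&0\end{pmatrix},
\]
with eigenvalues $\pm|a_n|$.

By Lemma~\ref{lem:bessel}, $a_n\to0$, so all three operators are compact.
Since $a_0=1$ and $|a_{n+1}|=|\alpha_n|$, collecting the blocks proves
(i)--(iii).  The singular values of the self-adjoint operator $C$ are the
moduli of its eigenvalues, which gives (iv).  Finally, Lemma~\ref{lem:bessel}
and (iv) with $r=2$ show that $[p]$ is Hilbert--Schmidt, and summing squares
in (i) and (ii) gives $\Sigma_0$ and $\Sigma_1$.
\end{proof}

\begin{example}[The diagonal]
For $p=(z-w)/\sqrt2$ we have $\dd\mu=(1-\operatorname{Re}\zeta)\dd m$.  The
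orthogonality conditions for $\Phi_n$ read $2b_k=b_{k-1}+b_{k+1}$ for
$0\leq k<n$, with $b_{-1}=0$.  Hence $b_j=(j+1)/(n+1)$ and $a_n=1/(n+1)$.  We
recover the known core eigenvalues $1,\pm\frac12,\pm\frac13,\ldots$ and the
value $\Sigma_0=\pi^2/6$, for which Lemma~\ref{lem:bessel} gives the upper
bound $2$.
\end{example}

\section{Parseval's identity and Mahler measure}\label{sec:mahler}

Szeg\H{o}'s theorem is used a second time in \cite{LuZu}, to evaluate a
Fredholm determinant in terms of the Mahler measure
$\mathfrak M(q)=\exp\int_\T\log|q|\dd m$.  For a polynomial weight one can
instead turn the proof of Lemma~\ref{lem:bessel} into an equality.  The
computation is the classical evaluation of the Christoffel function at the
origin; compare \cite[Chapter~2]{Simon}.

\begin{corollary}[{Fredholm determinant, \cite[Corollary~4.4]{LuZu}}]
With the normalization $\|q\|_2=1$,
\[
 \det(I-X^*X)=\prod_{n\geq0}(1-|\alpha_n|^2)=\mathfrak M(q)^2.
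\]
\end{corollary}

\begin{proof}
The first equality follows from Theorem~\ref{thm:main}.  Put
$N_n=\|f_n\|^2=\|\Phi_n\|_\mu^2$.  For $n\geq1$, the vectors $f_n-a_ne_n$ and
$zf_{n-1}$ lie in the plane $\calE_n$ and are orthogonal to $e_n$.  They are
therefore proportional, and their $v_n$-coefficients show that
\[
 f_n-a_ne_n=(1-|a_n|^2)\,zf_{n-1}.
\]
Take the inner product with $zf_{n-1}$.  Since $zf_{n-1}-f_n\in w\calM$ is
orthogonal to $f_n$, the result is $N_n=(1-|a_n|^2)N_{n-1}$, or equivalently
$N_n^{-1}-N_{n-1}^{-1}=|a_n|^2/N_n$.  As $N_0=a_0=1$,
\begin{equation}\label{eq:telescoping}
 \prod_{j=1}^n(1-|a_j|^2)^{-1}=\frac1{N_n}=\sum_{j=0}^n\frac{|a_j|^2}{N_j}.
\end{equation}

Form $\widetilde q$ from $q$ by replacing each factor $\zeta-\beta$ with
$|\beta|<1$ by $1-\overline\beta\zeta$.  Then $|\widetilde q|=|q|$ on $\T$,
and $\widetilde q$ is $\widetilde q(0)$ times a product of factors
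$1-\gamma\zeta$ with $|\gamma|\leq1$.  Jensen's formula gives
$|\widetilde q(0)|=\mathfrak M(q)$.  Multiplication by each such factor has
dense range in $H^2(\D)$: the Taylor coefficients of a function orthogonal to
the range satisfy $g_k=\overline\gamma g_{k+1}$, so their moduli are
non-decreasing, and being square summable they vanish.  It follows that the
orthonormal system $(\widetilde q\,\Phi_j/\sqrt{N_j})_{j\geq0}$ is complete in
$H^2(\D)$.  Parseval's identity for the constant function $1$ now reads
\[
 1=\mathfrak M(q)^2\sum_{j\geq0}\frac{|a_j|^2}{N_j}.
\]
Letting $n\to\infty$ in \eqref{eq:telescoping} finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AzariKeyLuYang}
F.~Azari Key, Y.~Lu and R.~Yang,
\emph{On numerical invariants for homogeneous submodules in $H^2(\D^2)$},
New York J. Math. \textbf{23} (2017), 505--526.

\bibitem{DSSS}
S.~De, J.~Sarkar, P.~Shankar and T.~R.~Sankar,
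\emph{Isometric pairs with compact and normal cross-commutator},
New York J. Math. \textbf{31} (2025), 1002--1065.

\bibitem{GrenanderSzego}
U.~Grenander and G.~Szeg\H{o},
\emph{Toeplitz Forms and Their Applications},
University of California Press, Berkeley, 1958.

\bibitem{GuoYang}
K.~Guo and R.~Yang,
\emph{The core function of submodules over the bidisk},
Indiana Univ. Math. J. \textbf{53} (2004), 205--222.

\bibitem{HeQinYang}
W.~He, Y.~Qin and R.~Yang,
\emph{Numerical invariants for commuting isometric pairs},
Indiana Univ. Math. J. \textbf{64} (2015), 1--19.

\bibitem{LuZu}
Y.~Lu and C.~Zu,
\emph{Verblunsky coefficients, CMV matrices, and numerical invariants of
homogeneous principal bidisc submodules},
preprint (2026), arXiv:2608.18456.

\bibitem{LuoYangZu}
S.~Luo, R.~Yang and C.~Zu,
\emph{Hilbert--Schmidt submodules of the Hardy space over the bidisk: an
approach via operator model theory},
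preprint (2026), arXiv:2612.24670.

\bibitem{Simon}
B.~Simon,
\emph{Orthogonal Polynomials on the Unit Circle, Part~1: Classical Theory},
Amer. Math. Soc. Colloq. Publ., vol.~54, Providence, RI, 2005.

\bibitem{Yang1999}
R.~Yang,
\emph{The Berger--Shaw theorem in the Hardy module over the bidisk},
J. Operator Theory \textbf{42} (1999), 379--404.

\bibitem{Yang2005}
R.~Yang,
\emph{The core operator and congruent submodules},
J. Funct. Anal. \textbf{228} (2005), 469--489.

\bibitem{YangSurvey}
R.~Yang,
\emph{A brief survey on operator theory in $H^2(\D^2)$},
arXiv:1810.00133.

\end{thebibliography}

\end{document}
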